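\documentclass[11pt]{article}

\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath, amsfonts, amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\usepackage{enumerate}
\usepackage[ruled, noend, linesnumbered]{algorithm2e}
\DontPrintSemicolon
\usepackage{hyperref}

\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hPhi}{\widehat{\Phi}}

\title{A $3/2$-Competitive Online Rounding Scheme for Edge Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{online rounding scheme} receives a fractional solution to a linear program one entry at a time and must round each entry on arrival.
For the \emph{edge cover} problem, Byrka and Shin (2025) gave a $1.8$-competitive scheme for general graphs under edge arrivals, while the integrality gap rules out any ratio below $4/3$.

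We present a $3/2$-competitive scheme for the same model; its ratio is in fact slightly below $3/2$.
The scheme keeps the uncovered vertices in one or two random pools, and updates each pool so that the memberships of all vertices remain mutually independent.
A vertex can then profit from the edges selected for its neighbors, and the resulting savings can be computed on any graph.
We also raise the lower bounds for bipartite graphs from $7/6$ to $6/5$ under edge arrivals, and from $9/8$ to $7/6$ under one-sided vertex arrivals.
\end{abstract}

\section{Introduction}

\emph{Linear programming (LP) rounding} converts a fractional solution of a relaxation into an integral solution of comparable cost, and it underlies a large part of the theory of approximation algorithms~\cite{williamson2011design}.
In some applications, the fractional solution is not available all at once.
In \emph{multi-stage stochastic covering}~\cite{swamy2012sampling,byrka2018approximation}, for instance, the relevant entries become known as the scenario unfolds, and each purchase has to be made in the stage where it is offered.
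This leads to \emph{online rounding schemes}, which see the entries in an adversarial order and round each of them irrevocably.

Byrka and Shin~\cite{byrka2025online} studied such schemes for the \emph{edge cover} problem.
Here the edges of a graph arrive with their values in a fractional edge cover, and the selected edges must eventually touch every vertex.
Letting each vertex choose an incident edge by an independent random threshold loses a factor of $2$.
Their main theorem reduces the factor to $1.8$, by allowing a vertex that is already covered to withdraw its choice with a fixed probability.
To our knowledge, this is the best ratio known.
They also give a $(1+1/\e)$-competitive scheme for bipartite graphs under one-sided vertex arrivals, and observe that a triangle forces a ratio of at least $4/3$ in general graphs.

Our main result, for \emph{general graphs} under the \emph{edge arrival} model, closes almost two thirds of the gap between $1.8$ and $4/3$.

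\begin{theorem} \label{thm:main}
    Edge cover admits an online rounding scheme that selects every edge $e$ with probability at most $1.4999 \, x_e$, where $x_e$ is the fractional value of $e$.
    In particular, the scheme is $3/2$-competitive, and the optimal competitive ratio is strictly smaller than $3/2$.
\end{theorem}

The scheme is explicit and ignores the costs.
It performs a constant number of operations on real numbers per edge, counting evaluations of elementary functions.

Let us describe the ideas behind it.
To beat the factor $2$, an edge selected for one endpoint should often relieve the other endpoint as well.
This makes the coverage statuses of the vertices correlated, and the scheme of~\cite{byrka2025online} limits its adaptivity to keep the analysis tractable.
We instead maintain a random \emph{pool} that contains all uncovered vertices, and possibly some covered ones.
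A vertex may leave the pool only when an incident edge is selected.
By occasionally keeping a covered vertex in the pool, we ensure that the pool has an exact \emph{product distribution} at all times.
The probability of selecting an edge is then an explicit function of its value and of the fractional coverage of its two endpoints.

A single pool is wasteful on an edge whose endpoints have both received little coverage.
Splitting the vertices randomly into two pools repairs this case, but is wasteful when one endpoint has little coverage and the other has nearly full coverage.
We therefore toss a coin between the two options, and let the pools shrink according to schedules under which these weaknesses offset each other.
This gives a ratio of $1.502$.
Using the same random numbers for the two pools yields a small further saving, which takes the ratio below $3/2$.

We do not determine the optimal ratio, which now lies between $4/3$ and $1.4999$.
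For \emph{bipartite graphs}, we show that assigning suitable costs to the instances of~\cite{byrka2025online} strengthens their lower bounds of $7/6$ and $9/8$.

\begin{theorem} \label{thm:lb}
    On bipartite graphs, no online rounding scheme for edge cover has competitive ratio below $6/5$ under edge arrivals, or below $7/6$ under one-sided vertex arrivals.
\end{theorem}

\paragraph{Related Work}
Online rounding has been studied most intensively for matchings.
For bipartite graphs under one-sided vertex arrivals, Naor, Srinivasan, and Wajc~\cite{naor2025online} obtained a rounding ratio of $0.652$, which Harris, Li, Raju, and Valieva~\cite{harris2026dirichlet} improved to $0.68$.
Under edge arrivals, fractional matchings with vanishingly small entries can be rounded almost without loss~\cite{blikstad2024online}.
Related correlated rounding primitives include online correlated selection~\cite{fahrbach2022edge} and online correlated exponential clocks~\cite{huang2026clocks}.
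The closest precedent for our invariant that we know of is due to Buchbinder, Naor, and Wajc~\cite{buchbinder2023lossless}.
They round a structured class of fractional bipartite matchings losslessly while keeping the statuses of the offline vertices either independent or perfectly negatively correlated.
Our update step is an instance of the classical maximal coupling of two distributions.

\section{Preliminaries}

We use the model of~\cite{byrka2025online}.
Let $G=(V,E)$ be a graph, possibly with parallel edges, with costs $c : E \to \R_{\geq 0}$, and let $\delta(v)$ be the set of edges at a vertex $v$.
An \emph{edge cover} is a set $C \subseteq E$ that meets every $\delta(v)$.
A \emph{fractional edge cover} is a vector $x \in \R_{\geq 0}^E$ such that
\[
    \sum_{e \in \delta(v)} x_e \geq 1 \quad \text{for every } v \in V.
\]

An oblivious adversary fixes $G$, $c$, a fractional edge cover $x$, and an order of $E$.
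An \emph{online rounding scheme} initially knows only $V$.
When an edge $e$ arrives, the scheme learns $x_e$ and $c(e)$ and decides once and for all whether $e$ belongs to its solution $C$, which must be an edge cover at the end.
Edges that arrive in a batch can be processed in any order.
Under \emph{one-sided vertex arrivals}, $G$ is bipartite and the batches are the sets $\delta(v)$ for the vertices $v$ of one side.

The scheme is \emph{$\rho$-competitive} if $\E[\sum_{e \in C} c(e)] \leq \rho \sum_{e \in E} c(e) \, x_e$ on every input.
By linearity of expectation, it suffices to have
\begin{equation} \label{eq:peredge}
    \Pr[e \in C] \leq \rho \, x_e \quad \text{for every } e \in E.
\end{equation}

The \emph{load} $\ell_v$ of a vertex $v$ is the total value of the edges of $\delta(v)$ processed so far; loads are not random.
A random set $S \subseteq V$ is a \emph{product set with marginals $(r_v)_{v \in V}$} if the events $\{v \in S\}$, for $v \in V$, are mutually independent and $\Pr[v \in S] = r_v$.
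We write $z^+ := \max\{z, 0\}$.

\section{3/2-Competitive Rounding Scheme} \label{sec:scheme}

In this section, we construct a scheme that satisfies \eqref{eq:peredge} with $\rho < 1.4999$.
No assumption is made on the sizes of the entries of $x$, and loads may exceed $1$.

\paragraph{Update Rule}
The basic operation lowers the marginals of two vertices $u$ and $v$ in a product set $S$ from $(r_u, r_v)$ to $(r'_u, r'_v)$, where $0 \leq r'_u \leq r_u$ and $0 \leq r'_v \leq r_v$.
Let
\begin{equation} \label{eq:abD}
    a := r_u - r'_u, \qquad b := r_v - r'_v, \qquad \Delta := r_u r_v - r'_u r'_v.
\end{equation}
Given a number $\xi \in [0,1)$, the \emph{update rule} acts according to the value of $S \cap \{u,v\}$ before the update.
\begin{itemize}
    \item If it is $\{u,v\}$, remove $u$ when $\xi \, r_u r_v < \min\{a, \Delta\}$, and remove $v$ when $(\Delta - b)^+ \leq \xi \, r_u r_v < \Delta$.
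    Both vertices may be removed.
    \item If it is $\{u\}$, remove $u$ when $\xi \, r_u (1 - r_v) < a - \Delta$.
    \item If it is $\{v\}$, remove $v$ when $\xi \, r_v (1 - r_u) < b - \Delta$.
    \item If it is empty, do nothing.
\end{itemize}

\paragraph{Scheme Description}
Each vertex has an \emph{age} $t \in I := [-1, \pi/4]$, which increases with its load.
Let $\omega := 2 + \sqrt2$, and define five continuous functions on $I$ as follows:
\[
\begin{array}{c|ccccc}
     & f(t) & g(t) & \phi(t) & \psi(t) & d(t) \\ \hline
    -1 \leq t \leq 0 & 1 - t & 1 + t & 1 & 1 & \omega \\
    0 \leq t \leq \pi/4 & \cos t - \sin t & \cos t + \sin t & g(t) & f(t) & 2 g(t) + \sqrt2 f(t)
\end{array}
\]
The derivatives of $f$ and $g$ are $-\phi$ and $\psi$, respectively.
On $I$, the function $f$ decreases from $2$ to $0$, and $g$ increases from $0$ to $\sqrt2$.

The age grows at a speed proportional to $\nu(t) := \lambda(t)/d(t)$, where
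\[
    \lambda(t) :=
    \begin{cases}
        1.01 & \text{if } t \in [-0.94, -0.84] \quad \text{(\emph{fast} ages)}, \\
        0.996 & \text{if } t \in [-0.01, 0.18] \quad \text{(\emph{slow} ages)}, \\
        0 & \text{if } t = \pi/4, \\
        1 & \text{otherwise}.
    \end{cases}
\]
Formally, the age $\theta(\ell) \in I$ of a vertex with load $\ell$ is defined by
\[
    \int_{-1}^{\theta(\ell)} \frac{\dd t}{\nu(t)} = L \cdot \min\{\ell, 1\},
    \qquad \text{where } L := \int_{-1}^{\pi/4} \frac{\dd t}{\nu(t)}.
\]
The single point $\pi/4$ does not affect these integrals.
The function $\theta$ is continuous, nondecreasing, and piecewise elementary, with $\theta(0) = -1$ and $\theta(\ell) = \pi/4$ for $\ell \geq 1$.
For all but finitely many $\ell \geq 0$, including those beyond $1$, it satisfies
\begin{equation} \label{eq:speed}
    \frac{\dd \theta}{\dd \ell} = L \, \nu(\theta(\ell)).
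\end{equation}

The scheme draws a \emph{mode} $k \in \{1,2\}$ uniformly at random.
It then places every vertex, independently and uniformly, into one of $k$ pools $S_1, \dots, S_k$.
In mode $k$, a vertex with load $\ell$ is meant to lie in each pool with probability $q_k(\ell)$, where
\begin{equation} \label{eq:schedules}
    q_1(\ell) := \frac{f(\theta(\ell))}{2}, \qquad
    q_2(\ell) := \frac{\sqrt2 - g(\theta(\ell))}{2\sqrt2}.
\end{equation}
Each $q_k$ is nonincreasing, with $q_k(0) = 1/k$ and $q_k(\ell) = 0$ for $\ell \geq 1$.
When an edge arrives, the scheme applies the update rule to every pool, using the \emph{same} random number for all pools, and selects the edge if some pool changes.
Algorithm~\ref{alg:main} gives the details.

\begin{algorithm}[t]
    \caption{$3/2$-competitive rounding scheme} \label{alg:main}
    \KwIn{$G = (V,E)$ and a fractional edge cover $x$, revealed edge by edge}
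    \KwOut{An edge cover $C \subseteq E$}
    $C \gets \emptyset$, and $\ell_v \gets 0$ for all $v \in V$\;
    Draw $k \in \{1,2\}$ uniformly at random\;
    Put each vertex into one of $S_1, \dots, S_k$, independently and uniformly at random\;
    \For{each arriving edge $e = \{u,v\}$}{
        Draw $\xi \in [0,1)$ uniformly at random, independently of the past\;
        \For{$i = 1, \dots, k$}{
            Update $S_i$ from $(q_k(\ell_u), q_k(\ell_v))$ to $(q_k(\ell_u + x_e), q_k(\ell_v + x_e))$ using $\xi$\;
        }
        \If{some pool has lost a vertex in this round}{
            $C \gets C \cup \{e\}$\;
        }
        $\ell_u \gets \ell_u + x_e$ and $\ell_v \gets \ell_v + x_e$\;
    }
    \Return{$C$}\;
\end{algorithm}

\paragraph{Analysis}
We first show that the update rule preserves independence.

\begin{lemma} \label{lem:update}
    Let $S$ be a product set with marginals $(r_w)_{w \in V}$, and let $\xi$ be uniform on $[0,1)$ and independent of $S$.
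    Then the set $S'$ produced by the update rule is a product set with marginals $r'_u$ at $u$, $r'_v$ at $v$, and $r_w$ at every other vertex $w$.
    Moreover,
    \[
        \Pr[S' \neq S] = \Delta + (a - \Delta)^+ + (b - \Delta)^+ = \max\{a, \, b, \, \Delta, \, a + b - \Delta\}.
    \]
\end{lemma}
\begin{proof}
    Since $\Delta = a r_v + b r'_u \leq a + b$, the intervals $[0, \min\{a, \Delta\})$ and $[(\Delta - b)^+, \Delta)$ have union $[0, \Delta)$.
    Their lengths are $\min\{a, \Delta\}$ and $\min\{b, \Delta\}$, and $\Delta \leq r_u r_v$.
    Hence the event that $u, v \in S$ and $u$ is removed has probability $\min\{a, \Delta\}$, and the corresponding event for $v$ has probability $\min\{b, \Delta\}$.
    The union of these two events has probability $\Delta$.

    Next, $a - \Delta = r_u(1 - r_v) - r'_u(1 - r'_v) \leq r_u (1 - r_v)$.
    So the event that $u \in S$, $v \notin S$, and $u$ is removed has probability $(a - \Delta)^+$.
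    The symmetric event has probability $(b - \Delta)^+$.
    This proves the formula for $\Pr[S' \neq S]$.

    In total, $u$ is removed with probability $\min\{a,\Delta\} + (a - \Delta)^+ = a$, and $v$ with probability $b$.
    Therefore,
    \[
        \Pr[u \in S'] = r'_u, \qquad \Pr[v \in S'] = r'_v, \qquad \Pr[u, v \in S'] = r_u r_v - \Delta = r'_u r'_v,
    \]
    and the events $\{u \in S'\}$ and $\{v \in S'\}$ are independent.
    Finally, $S' \cap \{u,v\}$ is a function of $S \cap \{u,v\}$ and $\xi$.
    It is thus independent of $S \setminus \{u,v\} = S' \setminus \{u,v\}$.
\end{proof}

Condition on the mode $k$.
Initially, each pool is a product set with all marginals equal to $1/k = q_k(0)$.
By Lemma~\ref{lem:update} and induction, after every round, \emph{each pool is a product set with marginals $(q_k(\ell_v))_{v \in V}$}.
The two pools of mode $2$ depend on each other; the only fact we use about their joint distribution is that they are disjoint.

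Feasibility follows at once.
All final loads are at least $1$, so all pools end up empty with probability one, and a vertex leaves its pool only when an incident edge is selected.

To bound the selection probabilities, we introduce some functions of two ages $t_u, t_v \in I$.
We abbreviate $f_u := f(t_u)$, $\nu_v := \nu(t_v)$, and so on.
Let
\[
    \Psi := \nu_u \psi_u (\sqrt2 + g_v) + \nu_v \psi_v (\sqrt2 + g_u),
\]
and let $\Phi := \max\{\Phi_1, \Phi_2, \Phi_3, \Phi_4\}$, where
\begin{align*}
    \Phi_1 &:= 2 \nu_u \phi_u + \Psi, &
    \Phi_3 &:= \nu_u \phi_u f_v + \nu_v \phi_v f_u + \Psi, \\
    \Phi_2 &:= 2 \nu_v \phi_v + \Psi, &
    \Phi_4 &:= \nu_u \phi_u (2 - f_v) + \nu_v \phi_v (2 - f_u) + \Psi.
\end{align*}
The saving due to the shared random number will be measured by $\Gamma := M \cdot \min\{R_u, R_v\}$, where
\begin{align*}
    M &:= \left( \frac{4}{(\sqrt2 + g_u)(\sqrt2 + g_v)} - 1 \right)^+, \\
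    R_u &:= \nu_u \psi_u (\sqrt2 + g_v) - \nu_v \psi_v (\sqrt2 - g_u), \\
    R_v &:= \nu_v \psi_v (\sqrt2 + g_u) - \nu_u \psi_u (\sqrt2 - g_v).
\end{align*}
Both $\Phi$ and $\Gamma$ are symmetric in $t_u$ and $t_v$.
The following proposition collects the elementary facts we need.
In numerical estimates, we use $3.414 < \omega < 3.415$ and $\sqrt{12} < 3.465$.

\begin{proposition} \label{prop:facts}
    Let $t^* := \arctan(3 - 2\sqrt2) < 0.172$.
    \begin{enumerate}[(i)]
        \item For $t \geq 0$, we have $d(t) = \sqrt{12} \cos(t - t^*)$ and $d(t) \leq 4 \cos t$.
        In particular, $d \leq \sqrt{12}$ on all of $I$.
        \item For $t \geq 0$, we have $f \leq 1 \leq g$ and $f/d \leq (2 - g)/\omega \leq 1/\omega$.
        In particular, $\nu \psi \leq \lambda/\omega$ on all of $I$.
        \item For all $t_u, t_v \in I$, we have $R_u, R_v \geq 0$, and hence $\Gamma \geq 0$.
    \end{enumerate}
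\end{proposition}
\begin{proof}
    Part (i) follows from $d(t) = (2 + \sqrt2) \cos t + (2 - \sqrt2) \sin t$ and $\sin t \leq \cos t$.

    For (ii), monotonicity gives $f \leq 1 \leq g$.
    Put $z := g - 1 \in [0, 1)$.
    As $f + g = 2 \cos t \leq 2$, we have $f \leq 1 - z$, and so
    \[
        (2 - g) \, d - \omega f = 2(1 - z^2) - f \cdot (2 + \sqrt2 z) \geq (1 - z)(2 - \sqrt2) z \geq 0.
    \]

    For (iii), we claim that everywhere on $I$,
    \begin{equation} \label{eq:sandwich}
        \sqrt2 - g \;\leq\; \sqrt2 \, \omega \, \nu \psi \;\leq\; \sqrt2 + g.
    \end{equation}
    The middle term is at most $\sqrt2 \lambda$ by (ii), and $\lambda > 1$ only at fast ages, where $g \geq 0.06 > 0.01\sqrt2$.
    This gives the upper bound.
    For the lower bound, if $t < -0.01$, the middle term equals $\sqrt2 \lambda \geq \sqrt2$.
    If $-0.01 \leq t < \pi/4$, then $\psi + g \geq \sqrt2$ and $\sqrt2 \, \omega \nu \geq \sqrt2 \, \omega \cdot 0.996/\sqrt{12} > 1$.
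    If $t = \pi/4$, both sides vanish.
    Now \eqref{eq:sandwich} yields
    \[
        \sqrt2 \, \omega R_u \geq (\sqrt2 - g_u)(\sqrt2 + g_v) - (\sqrt2 + g_v)(\sqrt2 - g_u) = 0,
    \]
    and the same holds for $R_v$.
\end{proof}

\begin{lemma} \label{lem:integral}
    Suppose that $e = \{u,v\}$ arrives when its endpoints have loads $\ell_u$ and $\ell_v$.
    Then
    \[
        \Pr[e \in C] \leq \frac{L}{8} \int_0^{x_e} (\Phi - \Gamma) \, \dd y,
    \]
    where the integrand is evaluated at $t_u = \theta(\ell_u + y)$ and $t_v = \theta(\ell_v + y)$.
\end{lemma}
\begin{proof}
    All integrals below are over $y \in [0, x_e]$.
    In each mode $k$, the quantities $a$, $b$, and $\Delta$ of \eqref{eq:abD} are the total decreases over this interval of $q_k(\ell_u + y)$, $q_k(\ell_v + y)$, and their product.
    We compute them by differentiating \eqref{eq:schedules} with the help of \eqref{eq:speed}.

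    In mode $1$, we obtain
    \[
        a = \frac{L}{4} \int 2 \nu_u \phi_u, \qquad
        b = \frac{L}{4} \int 2 \nu_v \phi_v, \qquad
        \Delta = \frac{L}{4} \int (\nu_u \phi_u f_v + \nu_v \phi_v f_u).
    \]
    Thus $a$, $b$, $\Delta$, and $a + b - \Delta$ are equal to $\frac{L}{4} \int (\Phi_i - \Psi)$ for $i = 1,2,3,4$, respectively.
    Lemma~\ref{lem:update} gives
    \begin{equation} \label{eq:mode1}
        \Pr[e \in C \mid k = 1] \leq \frac{L}{4} \int (\Phi - \Psi).
    \end{equation}

    From now on, condition on mode $2$.
    Here we have
    \begin{gather*}
        a = \frac{L}{8} \int 2\sqrt2 \, \nu_u \psi_u, \qquad
        b = \frac{L}{8} \int 2\sqrt2 \, \nu_v \psi_v, \\
        \Delta = \frac{L}{8} \int \Big( \nu_u \psi_u (\sqrt2 - g_v) + \nu_v \psi_v (\sqrt2 - g_u) \Big).
    \end{gather*}
    Hence $a - \Delta = \frac{L}{8} \int R_u$ and $b - \Delta = \frac{L}{8} \int R_v$, and both are nonnegative by Proposition~\ref{prop:facts}(iii).
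    By Lemma~\ref{lem:update}, each of the two pools changes with probability exactly $a + b - \Delta = \frac{L}{8} \int \Psi$.

    We next bound from below the probability that both pools change.
    Let $r_u := q_2(\ell_u)$, $r_v := q_2(\ell_v)$, and $\gamma := (1 - r_u)(1 - r_v)$.
    The pools are disjoint, so just before $e$ arrives, $u$ and $v$ both lie in $S_1 \cup S_2$ with probability at least $2 r_u + 2 r_v - 1$.
    They lie in the same pool with probability exactly $2 r_u r_v$.
    Therefore, with probability at least
    \[
        (2 r_u + 2 r_v - 1 - 2 r_u r_v)^+ = (1 - 2\gamma)^+,
    \]
    one pool contains $u$ and the other contains $v$.
    Since $r_u, r_v \leq 1/2$, both $r_u(1 - r_v)$ and $r_v (1 - r_u)$ are at most $\gamma$.
    On the event just described, the update rule thus changes both pools whenever
    \[
        \xi < \min\{a - \Delta, b - \Delta\}/\gamma.
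    \]
    This threshold lies in $[0,1]$, because $a - \Delta \leq r_u(1 - r_v) \leq \gamma$.
    By \eqref{eq:schedules}, we also have $(1 - 2\gamma)^+/\gamma = 2 M_0$, where $M_0$ is the value of $M$ at $y = 0$.
    As $\xi$ is independent of the pools,
    \[
        \Pr[\text{both pools change} \mid k = 2]
        \geq 2 M_0 \min\{a - \Delta, b - \Delta\}
        \geq \frac{L}{4} \int M_0 \min\{R_u, R_v\}
        \geq \frac{L}{4} \int \Gamma.
    \]
    The last step uses that $M$ is nonincreasing in $y$ and that $R_u, R_v \geq 0$.
    By inclusion--exclusion,
    \begin{equation} \label{eq:mode2}
        \Pr[e \in C \mid k = 2] \leq \frac{L}{4} \int (\Psi - \Gamma).
    \end{equation}
    Averaging \eqref{eq:mode1} and \eqref{eq:mode2} proves the lemma.
\end{proof}

The graph plays no further role.
What remains is the following inequality in two real variables.

\begin{lemma} \label{lem:key}
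    For all $t_u, t_v \in I$, we have $\Phi - \Gamma \leq 2$.
\end{lemma}

We first examine what happens without the fast and slow ages.
Let $\hPhi_i$ and $\hPhi$ be obtained from $\Phi_i$ and $\Phi$ by replacing $\nu$ with $1/d$ everywhere, including in $\Psi$.

\begin{proposition} \label{prop:base}
    Let $t_u \leq t_v$. Then $\hPhi \leq 2.002$.
    Moreover, $\hPhi \leq 2$ unless $t_u$ is slow and $t_v > 0$.
\end{proposition}
\begin{proof}
    \emph{Case 1: $t_v \leq 0$.}
    As $f + g = 2$ at both ages, $\hPhi_3 = (f_u + f_v + 2\sqrt2 + g_u + g_v)/\omega = 2$.
    The other three expressions are no larger, since $f_u + f_v \geq 2$.

    \medskip\noindent
    \emph{Case 2: $t_u \geq 0$.}
    By Proposition~\ref{prop:facts}(ii),
    \begin{align*}
        \hPhi_1 = 1 + \frac{f_u g_v}{d_u} + \frac{f_v(\sqrt2 + g_u)}{d_v}
        &\leq 1 + \frac{(2 - g_u) g_v + (2 - g_v)(\sqrt2 + g_u)}{\omega} \\
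        &= 1 + \frac{2 - 2(g_u - 1)(g_v - 1) + \sqrt2 (2 - g_v)}{\omega} \leq 2.
    \end{align*}
    This computation does not use the order of the two ages, so $\hPhi_2 \leq 2$ as well.
    Since $f_u, f_v \leq 1$, we have $\hPhi_3 \leq \hPhi_4$.
    Writing $h := t_v - t_u$, we find
    \[
        \hPhi_4 = 2 + (f_u g_v - g_u f_v) \left( \frac{1}{d_u} - \frac{1}{d_v} \right)
        = 2 + 2 \sin h \cdot \frac{d_v - d_u}{d_u d_v}.
    \]
    This is at most $2$ if $d_v \leq d_u$.
    Otherwise, Proposition~\ref{prop:facts}(i) shows that $t_u < t^*$.
    Then $t_u$ is slow, $t_v > 0$, and $d_v > d_u \geq \omega$.
    Furthermore,
    \[
        0 < d_v - d_u = 2\sqrt{12} \, \sin\frac{h}{2} \, \sin\Big( t^* - t_u - \frac{h}{2} \Big) \leq \sqrt{12} \, h \Big( t^* - \frac{h}{2} \Big).
    \]
    Over $h \geq 0$, the function $h^2 (t^* - h/2)$ is maximized at $h = 4t^*/3$.
    Hence
    \[
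        \hPhi_4 - 2 \leq \frac{2\sqrt{12}}{\omega^2} \cdot \frac{16}{27} \, (t^*)^3 < 0.6 \cdot 0.6 \cdot 0.0051 < 0.002.
    \]

    \medskip\noindent
    \emph{Case 3: $t_u < 0 < t_v$.}
    Substituting $f_u = 2 - g_u$ and $g_u = 1 + t_u$, we obtain
    \begin{align}
        \hPhi_1 &= 1 + \frac{g_v}{\omega} + \frac{f_v (\sqrt2 + g_u)}{d_v}, \qquad\qquad
        \hPhi_2 = 1 + \frac{\sqrt2 + g_v}{\omega} + \frac{f_v g_u}{d_v}, \label{eq:mixed12} \\
        \hPhi_3 &= \left( 1 - \frac{2(1 - \cos t_v)}{\omega} \right) + \left( 1 - \frac{2 g_u \sin t_v}{d_v} \right), \label{eq:mixed3} \\
        \hPhi_4 &= \hPhi_4 \big|_{t_u = 0} + \frac{2 t_u \cos t_v}{d_v} \leq 2.002 + \frac{t_u}{2}. \label{eq:mixed4}
    \end{align}
    The inequality in \eqref{eq:mixed4} uses Case 2 and $d_v \leq 4 \cos t_v$.
    The expressions in \eqref{eq:mixed12} are nondecreasing in $t_u$, so they are at most $2$ by Case 2 with $t_u = 0$.
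    Clearly $\hPhi_3 \leq 2$.
    Finally, \eqref{eq:mixed4} is at most $2.002$, and it is below $2$ when $t_u < -0.01$.
\end{proof}

The slow ages remove the excess of $0.002$.
The fast ages make up for the resulting delay, and their extra cost is paid for with the help of $\Gamma$.

\begin{proof}[Proof of Lemma~\ref{lem:key}]
    Each $\Phi_i$ is a linear form in $(\lambda_u, \lambda_v)$ with nonnegative coefficients, and its value at $(1,1)$ is $\hPhi_i$.
    Recall also that $\Gamma \geq 0$.

    \medskip\noindent
    \emph{Case 1: neither age is fast.}
    By symmetry, assume that $t_u \leq t_v$.
    Since $\lambda_u, \lambda_v \leq 1$, we have $\Phi \leq \hPhi$.
    By Proposition~\ref{prop:base}, we may assume that $t_u$ is slow and $t_v > 0$.
    Then $\psi_u \geq f(0.18) > 0.8$ and $g_v \geq 1$.
    Counting only the decrease in the first summand of $\Psi$, we get
    \[
        \Phi \leq \hPhi - 0.004 \cdot \frac{\psi_u (\sqrt2 + g_v)}{d_u} \leq 2.002 - 0.004 \cdot \frac{0.8 \cdot 2.414}{3.465} < 2.
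    \]

    In the remaining cases, we assume by symmetry that $t_u$ is fast, and we no longer assume that $t_u \leq t_v$.
    Thus $g_u \in [0.06, 0.16]$ and $1.474 < \sqrt2 + g_u < 1.575$.
    Proposition~\ref{prop:facts}(ii) gives $\nu_v \psi_v \leq 1.01/\omega = \nu_u \psi_u$.
    Hence $R_u - R_v = 2\sqrt2 (\nu_u \psi_u - \nu_v \psi_v) \geq 0$, and so
    \begin{equation} \label{eq:Gamma}
        \Gamma = M R_v, \qquad \text{with} \quad R_v = \nu_v \psi_v (\sqrt2 + g_u) - \frac{1.01}{\omega} (\sqrt2 - g_v).
    \end{equation}

    \medskip\noindent
    \emph{Case 2: $t_u$ is fast and $t_v \leq 0$.}
    We have $f_u \geq 1.84$ and $f_v \geq 1 \geq g_v$, and therefore
    \[
        \Phi_3 - \Phi_1 = \nu_v f_u - \nu_u g_v \geq 0, \qquad
        \Phi_3 - \Phi_2 = \nu_u f_v - \nu_v g_u \geq 0, \qquad
        \Phi_3 \geq \Phi_4.
    \]
    It follows that $\Phi = \Phi_3 = \lambda_u + \lambda_v$.

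    If $t_v$ is fast too, then $\Phi = 2.02$.
    In this case, $\omega R_v = 1.01 (g_u + g_v) \geq 0.12$ and $M \geq 4/1.575^2 - 1 > 0.6$.
    Thus $\Gamma \geq 0.072/\omega > 0.02$, as required.

    If $t_v$ is not fast, then $\Phi \leq 2.01$, and \eqref{eq:Gamma} gives
    \[
        \omega R_v = g_u + g_v - 0.01\sqrt2 + \Big[ 0.01 \, g_v - (1 - \lambda_v)(\sqrt2 + g_u) \Big] \geq g_v + 0.045.
    \]
    Here the bracket is nonnegative, because either $\lambda_v = 1$, or $\lambda_v = 0.996$ and $g_v \geq 0.99$.
    As $4/1.575 > 2.53$, we also have $M \geq (1.115 - g_v)/(1.415 + g_v)$.
    So $\Gamma \geq 0.01$ follows from
    \[
        (z + 0.045)(1.115 - z) - 0.03415 \, (1.415 + z) \geq 0 \quad \text{for all } z \in [0,1].
    \]
    This holds because the left-hand side is concave, exceeds $0.001$ at $z = 0$, and exceeds $0.03$ at $z = 1$.

    \medskip\noindent
    \emph{Case 3: $t_u$ is fast and $t_v > 0$.}
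    By \eqref{eq:mixed12} and $f_v/d_v \leq 1/\omega$, both $\hPhi_1$ and $\hPhi_2$ are at most $1 + (2\sqrt2 + 0.16)/\omega < 1.9$.
    By \eqref{eq:mixed4}, $\hPhi_4 < 1.9$ as well.
    Hence $\Phi_i \leq 1.01 \cdot 1.9 < 2$ for $i \in \{1,2,4\}$.

    The two brackets in \eqref{eq:mixed3} are the coefficients of $\lambda_u = 1.01$ and $\lambda_v \leq 1$ in $\Phi_3$.
    Writing $s := \sin t_v$ and using $2/d_v > 0.57$, we obtain
    \begin{equation} \label{eq:Phi3}
        \Phi_3 \leq 2.01 - \frac{2(1 - \cos t_v)}{\omega} - 0.57 \, g_u s.
    \end{equation}
    If $t_v \geq 0.15$, then $1 - \cos t_v > 0.011$ and $s > 0.149$, so $\Phi_3 \leq 2.01 - 0.006 - 0.005 < 2$.

    Suppose that $0 < t_v < 0.15$.
    Then $\lambda_v = 0.996$, $\psi_v \geq f(0.15) > 0.839$, and $g_v \geq 1$.
    By \eqref{eq:Gamma},
    \[
        R_v \geq \frac{0.996 \cdot 0.839 \cdot 1.474}{3.465} - \frac{1.01 \cdot 0.415}{3.414} > 0.23.
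    \]
    Since $1/z - 1 \geq 1 - z$ for $z > 0$, and $g_v \leq 1 + s$, we have $M \geq 1 - (\sqrt2 + g_u)(\sqrt2 + 1 + s)/4$.
    Together with \eqref{eq:Phi3} and $\Gamma \geq 0.23 \, M$, this gives $\Phi_3 - \Gamma \leq 2.01 - T(g_u, s)$, where
    \[
        T(z,s) := 0.57 \, z s + 0.23 \left( 1 - \frac{(\sqrt2 + z)(\sqrt2 + 1 + s)}{4} \right).
    \]
    The function $T$ is affine in each variable separately, so its minimum over $[0.06, 0.16] \times [0, 0.15]$ is attained at a corner.
    The corner values satisfy
    \[
        T(0.06, 0) > 0.025, \quad T(0.16, 0) > 0.011, \quad T(0.06, 0.15) > 0.017, \quad T(0.16, 0.15) > 0.011.
    \]
    Hence $\Phi_3 - \Gamma < 2$, which completes the proof.
\end{proof}

It only remains to estimate $L$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    We have seen that Algorithm~\ref{alg:main} returns an edge cover.
    By Lemmas~\ref{lem:integral} and~\ref{lem:key}, it satisfies $\Pr[e \in C] \leq \frac{L}{4} \, x_e$ for every edge $e$.
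    On $[0, \pi/4]$, the function $d$ is the derivative of $\sqrt2 g - 2f$, so
    \[
        \int_{-1}^{\pi/4} d(t) \, \dd t = \omega + 2 - (\sqrt2 - 2) = 6.
    \]
    The fast ages form an interval of length $0.1$ on which $d = \omega$.
    The slow ages form an interval of length $0.19$ on which $d \leq \sqrt{12}$.
    Therefore,
    \[
        L \leq 6 - 0.1 \, \omega \left( 1 - \frac{1}{1.01} \right) + 0.19 \sqrt{12} \left( \frac{1}{0.996} - 1 \right)
        < 6 - 0.0033 + 0.0027 = 5.9994,
    \]
    and $L/4 < 1.4999$.
\end{proof}

\begin{remark}
    Lemma~\ref{lem:update} alone already improves on $1.8$.
    Always use two pools, with the schedule $q_2(\ell) := ((3/2)^{1 - \ell} - 1)^+$.
    A marginal $r \leq 1/2$ then decreases at rate at most $(1 + r) \ln(3/2)$.
    Since $(1 + r_u)(1 - r_v) + (1 + r_v)(1 - r_u) \leq 2$, we get $a + b - \Delta \leq 2 \ln(3/2) \, x_e$, and $a$, $b$, and $\Delta$ obey the same bound.
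    A union bound over the two pools gives the ratio $4 \ln(3/2) < 1.622$.
\end{remark}

\section{Lower Bounds}

In this section, we prove Theorem~\ref{thm:lb}.
The graphs are the random $6$-cycle and $8$-cycle of Byrka and Shin~\cite{byrka2025online}.
Our only change is to make the edges that arrive first cheaper.

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
    Every edge has value $1/2$.
    Both instances begin with the four edges $\{v_1, u_1\}$, $\{v_1, u_2\}$, $\{v_2, u_3\}$, and $\{v_2, u_4\}$, each of cost $\alpha$.
    The later edges have cost $1$ and avoid $v_1$ and $v_2$.
    They are determined by one of the two pairings
    \[
        \big\{ \{u_1, u_3\}, \{u_2, u_4\} \big\} \quad \text{and} \quad \big\{ \{u_1, u_4\}, \{u_2, u_3\} \big\},
    \]
    chosen uniformly at random in advance.
    It suffices to bound the expected cost of a scheme on this random input.

    Let $j$ be the number of initial edges that the scheme selects.
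    Since $v_1$ and $v_2$ must be covered, $j \geq 2$.
    If $j = 2$, then exactly one of $u_1, u_2$ and exactly one of $u_3, u_4$ remain uncovered.
    The pairing is independent of the decisions made so far, so these two vertices form a pair with probability $1/2$.

    For edge arrivals, set $\alpha := 3/4$ and join the two vertices of each pair by an edge.
    This gives a $6$-cycle of fractional cost $5/2$.
    If $j = 2$, the scheme needs one more edge when the uncovered vertices form a pair, and two otherwise.
    Its conditional expected cost is then at least $3/2 + 3/2 = 3$.
    If $j = 3$, it pays at least $9/4 + 1$, and if $j = 4$, it pays at least $3$.
    The competitive ratio is thus at least $3/(5/2) = 6/5$.

    For one-sided vertex arrivals, set $\alpha := 1/2$.
    After $v_1$ and $v_2$, two further vertices arrive, one for each pair, each adjacent to the two members of its pair.
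    This gives an $8$-cycle of fractional cost $3$.
    The scheme needs at least two of the later edges to cover the new vertices, and it needs three if $j = 2$ and the uncovered vertices form a pair.
    Its conditional expected cost is therefore at least $1 + 5/2$ if $j = 2$, and at least $3/2 + 2$ if $j \geq 3$.
    The competitive ratio is thus at least $(7/2)/3 = 7/6$.
\end{proof}

\end{document}
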